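# A short proof for Hamiltonicity below Dirac's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Dirac's theorem, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge 3$ vertices. Jansen, Kozma, and Nederlof showed that Hamiltonicity can be decided in time $c^k\cdot n^{O(1)}$ when $k$ vertices are exempt from this condition, and also when the degree bound is lowered to $n/2-k$. Their proof of the second result combines structural theorems of Nash-Williams and Häggkvist with derandomized color-coding.

We give short, self-contained proofs of both results, using only elementary path exchanges and König's matching theorem. For minimum degree $n/2-k$, the proof yields a kernel with at most $14k$ vertices. This answers a question of the same authors and improves their running time from $O(30^{6k}n^3)$ to $O(2^{14k}k^2+n^3)$.

## 1 Introduction

In the Hamiltonian Cycle problem we must decide whether an undirected graph contains a cycle through all of its $n$ vertices. The problem is NP-hard, but by a theorem of Dirac [9] the answer is always "yes" if $n\geq 3$ and all degrees are at least $n/2$.

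Jansen, Kozma, and Nederlof [14] proved that the problem stays tractable near this bound. They considered graphs in which (1) all but $k$ vertices have degree at least $n/2$, or (2) the minimum degree is at least $n/2-k$. For (1) they gave a kernel with $3k$ vertices. For (2) they gave a deterministic algorithm with running time $O(30^{6k}n^3)$.

The second result is the harder one, and its proof has three stages.

- An algorithmic form of a theorem of Nash-Williams [16], proved by a case analysis due to Bondy [3], gives a Hamiltonian cycle or a large independent set.
- A theorem of Häggkvist [12] turns the independent set into an equivalent path-cover problem. This stage is only sketched in [14], and the counting behind it is left to [12].
- The path-cover problem is solved by color-coding, dynamic programming, and derandomization.

We keep this outline and shorten each stage. Close to Dirac's bound, the independent set comes from two short counts. Häggkvist's theorem is replaced by a closure rule. Given the independent set $I$, we may join two vertices whenever one of them has many more neighbors in $I$ than the other. Two rounds of this rule fill in all edges across a nearly balanced cut. Color-coding is not needed, since the matching lemma that gives the kernel for (1) also shrinks the path-cover problem. That lemma, in turn, follows in a few lines from König's theorem.

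### 1.1 Statement of results

Throughout, $k$ is a positive integer and our algorithms are deterministic. Two graphs are *equivalent* if both are Hamiltonian or neither is. The first theorem is due to [14].

**Theorem 1.1.** *Given an $n$-vertex graph in which at least $n-k$ vertices have degree at least $n/2$, we can construct in time $O(n^3)$ an equivalent graph with at most $3k$ vertices.*

For the second relaxation we prove a statement of the same form. The existence of a polynomial kernel in this case was left open in [14].

**Theorem 1.2.** *Given an $n$-vertex graph of minimum degree at least $n/2-k$, we can construct in time $O(n^3)$ an equivalent graph with at most $14k$ vertices.*

The algorithm of Bellman [2] and Held and Karp [13] decides Hamiltonicity of an $m$-vertex graph in time $O(2^m m^2)$. Running it on the reduced graphs gives the following.

**Corollary 1.3.** *Hamiltonian Cycle can be solved in time $O(8^k k^2+n^3)$ under the hypothesis of Theorem 1.1, and in time $O(2^{14k}k^2+n^3)$ under the hypothesis of Theorem 1.2.*

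Since $2^{14}<30^6$, the second bound implies the bound $O(30^{6k}n^3)$ of [14].

### 1.2 Related work

The route from an independent set, through a completed cut, to a path cover is due to Häggkvist [12]. He worked with minimum degree about $8n/17$ and obtained running time $n^{O(k)}$. Dankelmann, Niessen, and Schiermeyer [8] lowered the degree threshold at which path covers characterize Hamiltonicity. We claim nothing new about that threshold.

Fomin, Golovach, Sagunov, and Simonov [11] proved a much more general theorem on long cycles, which handles both relaxations at once in time $2^{O(k)}n^{O(1)}$. Their proof uses the theorem of Nash-Williams, a path-cover lemma of their own, and color-coding. Duarte and Souza [10] extended the $3k$-vertex kernel to cycle covers.

Our tools have classical sources. Lemma 2.1 is the exchange argument of Dirac [9] and Ore [17]. Lemma 2.2(i) is the closure theorem of Bondy and Chvátal [4], and rule (ii) is a variant in the spirit of the bipartite condition of Moon and Moser [15]. Lemma 2.3 is a weak form of the theorem of Nash-Williams, proved with standard cycle exchanges as in [3, 6]. The auxiliary graph of Lemma 3.1 and its use for Theorem 1.1 come from [14]. Analyzing it through König's theorem follows the usual treatment of crown reductions [5, 7].

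The simplification comes mainly from applying rule (ii) directly to the input graph (Lemma 4.1), and from using Lemma 3.1 a second time (Lemma 4.3).

## 2 Preliminaries

Let $G$ be a simple graph with vertex set $V$, order $n$, and minimum degree $\delta$. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$. For $I\subseteq V$, we write $G[I]$ for the induced subgraph and put $d_I(v)=|N(v)\cap I|$. The distance from Dirac's bound is measured by
$$r=n-2\delta .$$

A *linear forest* of $G$ is a spanning subgraph whose components are paths, where a single vertex counts as a path. A linear forest with $t$ edges thus consists of $n-t$ paths.

We use König's theorem: in a bipartite graph, a maximum matching and a minimum vertex cover have the same size. A maximum matching of such a graph can be found by augmenting paths in cubic time.

Let $P$ be a path from $a$ to $b$ with at least three vertices. For $v\ne a$, let $v^-$ be the predecessor of $v$ on $P$ if $v$ lies on $P$, and let $v^-=v$ otherwise. The map $v\mapsto v^-$ is a bijection from $V\setminus\{a\}$ to $V\setminus\{b\}$. Hence $N(a)^-$ and $N(b)$ are subsets of $V\setminus\{b\}$ of sizes $d(a)$ and $d(b)$.

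**Lemma 2.1.** *If $N(a)^-$ and $N(b)$ intersect, then we can find in time $O(n)$ a cycle containing all vertices of $P$.*

*Proof.* Take $v\in N(a)$ with $v^-\in N(b)$. If $v$ is not on $P$, close $P$ through $v$. Otherwise follow $P$ from $a$ to $v^-$, jump to $b$, follow $P$ backwards to $v$, and return to $a$. ∎

This gives two rules for adding edges.

**Lemma 2.2.** *Let $n\geq 3$, and let $a,b$ be distinct non-adjacent vertices such that*

*(i) $d(a)+d(b)\ge n$, or*

*(ii) $d_I(a)+d(b)-d_I(b)>n-|I|$ for some independent set $I$.*

*Then $G+ab$ is equivalent to $G$.*

*Proof.* A Hamiltonian cycle of $G+ab$ that uses $ab$ gives a Hamiltonian path $P$ of $G$ from $a$ to $b$. By Lemma 2.1, it suffices to show that $N(a)^-$ meets $N(b)$. In case (i) this holds because both sets lie in $V\setminus\{b\}$. In case (ii), note that the predecessor of a vertex of $I$ is not in $I$. Thus $(N(a)\cap I)^-$ and $N(b)\setminus I$ both lie in $V\setminus I$, and their sizes add up to more than $|V\setminus I|$. ∎

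The next lemma supplies the independent set for rule (ii). Its hypothesis $\delta\ge 3r$ is the same as $\delta\ge 3n/7$.

**Lemma 2.3.** *If $G$ is $2$-connected and $\delta\ge 3r$, then we can find in time $O(n^3)$ a Hamiltonian cycle or an independent set of size $\delta$.*

*Proof.* Given a cycle $C$ that is not Hamiltonian, we find in time $O(n^2)$ a longer cycle or the required independent set. The lemma follows by starting from any cycle and repeating this at most $n$ times.

Orient $C$ and write $x^+$ for the successor of $x$ on $C$. Let $H$ be a component of $G-C$, with $h$ vertices. Let $A$ be the set of vertices of $C$ that have a neighbor in $H$. By $2$-connectivity, $|A|\ge2$. If $x,x^+\in A$ for some $x$, we lengthen $C$ by a detour through $H$. So assume that
$$A\cap A^+=\emptyset. \tag{1}$$

For distinct $x,y\in A$, let $P_{xy}$ be a path that runs from $x^+$ forwards along $C$ to $y$, then through $H$ to $x$, and then backwards along $C$ to $y^+$. It contains all vertices of $C$ and at least one more. If its ends are adjacent, we get a longer cycle. So assume that $A^+$ is independent. If $h=1$, then $|A^+|=|A|\ge\delta$ and we are done. Hence let $h\ge2$.

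We first bound $h$. Fix one path $P=P_{xy}$, with ends $a=x^+$ and $b=y^+$. We may assume that $N(a)^-$ and $N(b)$ are disjoint, as otherwise Lemma 2.1 gives a longer cycle. By (1), neither $a$ nor $b$ has a neighbor in $H$. So the only vertex of $H$ that can lie in $N(a)^-\cup N(b)$ is the predecessor of $x$ on $P$. This union also misses $b$. Therefore $2\delta\le n-1-(h-1)$, that is, $h\le r$.

Now take an edge $ww'$ of $H$, and let $U,U'\subseteq A$ be the sets of neighbors of $w$ and $w'$ on $C$. Each has more than $\delta-h$ elements. Since $\delta\ge 3r\ge r+2h$, we have
$$|U^+|+|U^{++}|+|U'|>3\delta-3h\ge 2\delta+r-h=n-h\ge|C|.$$
So two of these three subsets of $C$ intersect. By (1), $U^+$ is disjoint from both $U^{++}$ and $U'$. Hence $u^{++}\in U'$ for some $u\in U$. Replacing the segment $u,u^+,u^{++}$ of $C$ by $u,w,w',u^{++}$ gives a longer cycle. ∎

## 3 Relaxing the number of high-degree vertices (proof of Theorem 1.1)

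Both kernels rest on the following lemma. It moves any linear forest whose edges all meet a set $X$ into a small, fixed part of the graph.

**Lemma 3.1.** *Given a graph $G$ and a partition $V=X\cup Y$, we can find in time $O(n^3)$ a set $Y'\subseteq Y$ with $|Y'|\le2|X|$ such that:*

*(a) $G$ has a linear forest with $|Y'|$ edges;*

*(b) if $F$ is a linear forest of $G$ with no edge inside $Y$, then $G[X\cup Y']$ has a linear forest with as many edges as $F$ and with the same degree as $F$ at every vertex of $X$.*

*Proof.* Form a bipartite graph with $Y$ on one side and two copies of each $x\in X$ on the other. Join both copies of $x$ to all neighbors of $x$ in $Y$. Compute a maximum matching $M$, and let $Y'$ be the set of matched vertices of $Y$. The *partners* of $x$ are the at most two vertices matched to its copies. Distinct vertices of $X$ have no common partner. Thus $|Y'|\le 2|X|$, and joining every $x$ to its partners proves (a).

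For (b), take a vertex cover $K$ of the bipartite graph with $|K|=|M|$. Then every vertex of $K$ is matched, and every edge of $M$ has exactly one end in $K$. Delete from $F$ all edges $xy$ with $x\in X$ and $y\in Y\setminus K$. The remaining edges lie in $G[X\cup Y']$, and all vertices of $Y\setminus K$ are now isolated.

Suppose that $x\in X$ has lost $j\in\{1,2\}$ edges. Both copies of $x$ have a neighbor outside $K$, so both belong to $K$. Hence $x$ has two partners, and they lie in $Y'\setminus K$. Join $x$ to $j$ of them, and do this for every such $x$. This restores the number of edges and the degrees in $X$. Each new edge attaches a previously isolated vertex, so the result is a linear forest. ∎

*Proof of Theorem 1.1.* If $n\le3k$, output $G$. Otherwise let $X$ be a set of $k$ vertices that includes all vertices of degree below $n/2$, and let $Y=V\setminus X$. By Lemma 2.2(i), turning $Y$ into a clique gives an equivalent graph $G^*$. Call a linear forest *good* if it has degree two at every vertex of $X$ and no edge inside $Y$.

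For every $Z\subseteq Y$ with $|Z|>k$, the graph $G^*[X\cup Z]$ is Hamiltonian if and only if it has a good linear forest. Indeed, a Hamiltonian cycle has more than $2k$ edges, so the at most $2k$ of them that meet $X$ form a good linear forest. Conversely, the paths of a good linear forest all end in the clique $Z$, so they can be joined into a Hamiltonian cycle.

Apply Lemma 3.1 to $G^*$, extend $Y'$ to a set $Z\subseteq Y$ of size $2k$, and output $G'=G^*[X\cup Z]$. The rerouting in Lemma 3.1(b) adds no edge inside $Y$, so $G'$ has a good linear forest if and only if $G^*$ has one. Hence $G'$ is equivalent to $G^*$, and it has $3k$ vertices. All steps take time $O(n^3)$. ∎

## 4 Relaxing the minimum degree (proof of Theorem 1.2)

We first use the independent set of Lemma 2.3 to complete a nearly balanced cut.

**Lemma 4.1.** *Let $n\geq 3$ and $\delta\ge3r$, and let $I$ be an independent set of size $\delta$. Put*
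$$S=\{v\in V: d_I(v)>r\},\qquad T=V\setminus S .$$
*Then $|S|$ and $|T|$ differ by at most $2r$, and adding all missing edges between $S$ and $T$ gives a graph equivalent to $G$.*

*Proof.* We have $\delta\geq 3n/7>0$ and $|V\setminus I|=\delta+r$. Every vertex of $I$ has at least $\delta$ neighbors in $V\setminus I$. So $r\ge0$, which gives $I\subseteq T$, and there are at most $\delta r$ non-adjacent pairs between $I$ and $V\setminus I$. Each vertex of $T\setminus I$ is in at least $\delta-r\ge2\delta/3$ of these pairs. Thus $|T\setminus I|\le3r/2$, and
$$|T|-|S|=2|T|-n=2|T\setminus I|-r\in[-r,\,2r].$$

We now add edges one at a time. Throughout, $I$ stays independent and all degrees stay at least $\delta$. Since $n-|I|=\delta+r$, Lemma 2.2(ii) allows us to add $ab$ whenever
$$d_I(a)-d_I(b)>r \tag{2}$$
holds in the current graph.

For $a\in S$ and $b\in I$, we have $d_I(a)>r$ and $d_I(b)=0$. So we may add all edges between $S$ and $I$. After that, every $a\in S$ has $d_I(a)=\delta>2r$, while every $b\in T$ still has $d_I(b)\le r$. So (2) holds for all remaining pairs. ∎

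Once the cut is complete, only its larger side matters.

**Lemma 4.2.** *Let $n\ge3$, and let $V=S\cup T$ be a partition with $S\neq\emptyset$ and $t=|T|-|S|\ge0$. Suppose that $G$ contains all edges between $S$ and $T$. Then $G$ is Hamiltonian if and only if $G[T]$ has a linear forest with $t$ edges.*

*Proof.* At most $2|S|$ edges of a Hamiltonian cycle meet $S$. The other edges form a linear forest of $G[T]$, and there are at least $n-2|S|=t$ of them. Conversely, a linear forest of $G[T]$ with $t$ edges consists of $|T|-t=|S|$ paths. Visiting these paths and the vertices of $S$ alternately gives a Hamiltonian cycle. ∎

The remaining problem is reduced by Lemma 3.1.

**Lemma 4.3.** *Given an integer $t\geq 0$ and a graph $G$ with $n\geq 2t$ vertices, we can in time $O(n^3)$ either confirm that $G$ has a linear forest with $t$ edges, or find a set $W$ of $2t>0$ vertices such that $G$ has such a forest if and only if $G[W]$ does.*

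*Proof.* Greedily compute an inclusion-maximal linear forest. If it has at least $t$ edges, we are done. Otherwise let $Y$ consist of one end of each of its paths, and let $X=V\setminus Y$. By maximality, $Y$ is independent. Moreover, $|X|$ equals the number of edges of the forest, so $|X|<t$.

Apply Lemma 3.1. If $|Y'|\ge t$, we are done by (a). Otherwise $|X\cup Y'|<2t$. Since $Y$ is independent, (b) applies to every linear forest of $G$. So any set $W\supseteq X\cup Y'$ of size $2t$ is as required. ∎

*Proof of Theorem 1.2.* Whenever the answer becomes known, we output a triangle for "yes" and a single vertex for "no".

If $n\le14k$, output $G$. If $G$ is not $2$-connected, the answer is "no". In the remaining case $r\le2k<n/7$, so $\delta=(n-r)/2>3r$. Lemma 2.3 gives a Hamiltonian cycle, in which case we are done, or an independent set of size $\delta$.

Lemma 4.1 then gives an equivalent graph $G^*$ with a complete cut $(S,T)$. Swapping the names of the sides if necessary, we may assume that $t=|T|-|S|$ satisfies $0\le t\le2r\le4k$. Since $n>3t$, we have $|S|>t$ and $|T|>2t$.

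By Lemma 4.2, $G^*$ is Hamiltonian if and only if $G^*[T]$ has a linear forest with $t$ edges. Apply Lemma 4.3 to $G^*[T]$. Either the answer is "yes", or we obtain a set $W\subseteq T$ of size $2t>0$. In the latter case choose any $S'\subseteq S$ of size $t$, and output
$$G'=G^*[S'\cup W].$$
The cut $(S',W)$ of $G'$ is complete, and again $|W|-|S'|=t$. By Lemma 4.2 and the choice of $W$, the graph $G'$ is equivalent to $G^*$. It has $3t\le12k$ vertices, and all steps take time $O(n^3)$. ∎

## 5 Remarks and open questions

Both algorithms can also return a Hamiltonian cycle. In a "yes"-instance, unless a cycle of $G$ was found directly, the proofs produce a linear forest that extends to a Hamiltonian cycle of $G^*$. We then remove the fewer than $n^2$ added edges in reverse order, repairing the cycle by Lemma 2.1 when needed. This takes time $O(n^3)$.

Since Theorem 1.2 gives a kernel, any faster algorithm for general graphs carries over to the second relaxation. For example, a recent preprint [1] derives a randomized $2^{o(n)}$-time algorithm for Hamiltonian Cycle from new algorithms for counting satisfying assignments. Granting that result, both relaxations can be solved in randomized time $2^{o(k)}+O(n^3)$.

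We have not optimized the constant $14$, which comes from the hypothesis $\delta\ge3r$. How far can it be lowered? It would also be interesting to know whether the same arguments give a linear kernel for the combined relaxation solved in [11], where all but $k$ vertices have degree at least $n/2-k$.
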